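\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{slashed}
\usepackage{a4wide}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}
\newtheorem{result}{Result}

\title{\textbf{Extraction of the Compton Form Factor $\cH$ without $H$-dominance or twist expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the determination of the Compton Form Factor $\cH$ from $ep\to ep\gamma$ at fixed $x_B$, $t$ and $Q^2$, with all twelve complex Compton amplitudes left free. An unpolarised target gives access to exactly twelve real combinations of them. We show that the corresponding 24-parameter fit for $\cH$ is equivalent to a convex problem, and we bound $\cH$ in closed form. With a polarised target, the Bethe-Heitler interference still misses exactly four real parameters, to all orders in $1/Q$. Electron cross sections nevertheless determine $\cH$ and all the other amplitudes, outside a set of measure zero. One beam energy is enough for uniqueness, and two give an explicit formula. The results are analytic; no data are refitted.
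\end{abstract}

\section*{Introduction}

Deeply Virtual Compton Scattering (DVCS) probes Generalised Parton Distributions through the Compton Form Factors (CFF), which interfere with the known Bethe-Heitler (BH) amplitude \cite{Ji96,DGPR97,BMK02}. H.~Moutarde \cite{Mou09} extracted the CFF $\cH$ from Jefferson Lab data, with an accuracy of 20 to 50~\% on $\im\cH$ and a weak constraint on $\re\cH$. That analysis assumed twist-2 accuracy and the dominance of $H$. The error due to the second hypothesis was estimated with a model.

Other studies have relaxed these hypotheses in several ways. At twist 2, all eight real CFFs have been fitted within model-based bounds \cite{Gui08}, mapped from asymmetries \cite{KMM13} and related to sufficient sets of harmonics \cite{SGJ21}. Their degeneracies have been explored numerically \cite{Ada24,RLK26}. Beyond twist 2 there are twelve complex amplitudes, for which the cross section is known exactly \cite{BMJ12,BMMP14}. The beam-energy dependence has been used to separate its terms \cite{Def17}. Hall A has fitted all 24 real parameters, taking them to be independent of $Q^2$ \cite{Geo22}, and a recent global fit includes photon helicity flip \cite{MSW26}. Polarised measurements with both lepton charges are expected to fix all the amplitudes \cite{BMK02,BMMP14}. We know of no proof of this, and of no exact description of what smaller data sets determine.

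Here we remove both hypotheses of \cite{Mou09} and solve the resulting local problem. For an unpolarised target we obtain the exact allowed region for $\cH$. For a polarised target we prove generic uniqueness and give an inversion formula, without positrons.

The first section puts the amplitude in a compact exact form. The second derives the extraction procedures. The third states the results and compares them with earlier work.

\section{Preliminary analysis}

We consider $e(k)\,p(p)\to e(k')\,p(p')\,\gamma(q')$, with $q=k-k'$, $\Delta=p'-p$, proton mass $M$ and the usual variables $x_B$, $Q^2$, $t$ and $y$. We set
\begin{equation}
r=\frac{\sqrt{-t}}{Q},\qquad \tau=\frac{-t}{4M^2},\qquad
\xi=\frac{x_B(1-r^2)}{2-x_B(1+r^2)},\qquad
\cosh\eta=\frac1\xi\sqrt{\frac{\tau}{1+\tau}} .
\end{equation}
We take $0<r<1$ and $\eta>0$. The second condition means that $t$ is not at an end of its physical range.

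\subsection{Kinematics of the measurements}

Following \cite{BMP12,BMMP14}, we take $q$ and $q'$ along the third axis. For any vector we write $a^\pm=a^0\pm a^3$ and $a^{R,L}=a^1\pm ia^2$. Our main frame has $q=(0,0,0,Q)$ and the proton transverse momenta along the positive first axis. Then $q'^+=Q(1-r^2)$, $q'^-=0$, $\Delta^+=Qr^2$ and $\Delta^-=-Q$. The leptons are described by one complex number $z$ with $|z|<1$. With $w=\bar z$,
\begin{equation}
(k^+,k^-,k^R)=\frac{Q\,(1,\,zw,\,z)}{1-zw},\qquad
(k'^+,k'^-,k'^R)=\frac{Q\,(zw,\,1,\,z)}{1-zw}.
\end{equation}

Define $\vartheta>0$ by $\tanh\vartheta=p^1/p^0$. Fixing the beam energy fixes $(k+k')\cdot p$, and so confines $z$ to the circle
\begin{equation}
\label{circle}
(1+zw)\cosh\vartheta-(z+w)\sinh\vartheta=Y(1-zw),\qquad
Y=\frac{2-y}{y\sqrt{1+4x_B^2M^2/Q^2}} .
\end{equation}
A boost along the first axis parametrises this circle by the laboratory azimuth $\phi$ of \cite{BMK02}:
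\begin{equation}
\label{moebius}
z=\frac{\zeta+b}{1+b\zeta},\qquad b=\tanh\frac\vartheta2,\qquad
\zeta=\rho e^{i\phi},\qquad \rho^2=\frac{Y-1}{Y+1}.
\end{equation}

\subsection{DVCS at all twists}

Hadronic amplitudes are $2\times2$ matrices acting on the Pauli spinors of the proton Breit frame. We use the notation
\begin{equation}
\ip AB=\tfrac12\Tr A^\dagger B,\qquad A^\circ=\sigma_yA\sigma_y,\qquad A^\#=(A^\circ)^\dagger ,
\end{equation}
so that $(AB)^\#=B^\#A^\#$. The operation $\circ$ represents reflection in the hadronic plane.

A longitudinal boost brings $\Delta$ to $(0,0,0,\sqrt{-t})$ and makes $p+p'$ proportional to $(\cosh\eta,\sinh\eta,0,0)$. A transverse boost of rapidity $\eta$ then leads to the proton Breit frame. There the electromagnetic current is $2MJ^\nu=(2MG_E,\,iG_M\,\vec\sigma\times\vec\Delta)$. Undoing the two boosts gives $J^+=rJ_0$, $J^-=J_0/r$ and $J^{R,L}=J_{R,L}$, where, with $\mu=\sqrt\tau\,G_M$,
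\begin{equation}
J_0=G_E\cosh\eta+i\mu\sigma_y\sinh\eta,\qquad
J_{R,L}=G_E\sinh\eta+i\mu\sigma_y\cosh\eta\pm\mu\sigma_x .
\end{equation}
These matrices are real and orthogonal to $\sigma_z$. They satisfy $J_0^\circ=J_0$ and $J_R^\circ=J_L$. Moreover $J_R$ and $J_L$ are invertible, with determinant $(G_E^2+\mu^2)\sinh^2\eta$.

Let $C^\nu_\pm$ be the Compton tensor contracted with the final photon polarisation $\varepsilon^*_\pm=(0,1,\mp i,0)/\sqrt2$. It is normalised like the lepton tensor in \refeq{bhdef} below. Gauge invariance gives $C^3_\pm=0$. We define
\begin{equation}
T_0=C_+^R/\sqrt2,\qquad T_1=-\sqrt2\,C_+^0,\qquad T_2=C_+^L/\sqrt2 .
\end{equation}
The matrix $T_j$ changes the photon helicity by $j$ units. Parity gives $C_-^{R,L}=(C_+^{L,R})^\circ$ and $C_-^0=(C_+^0)^\circ$. Hence $T=(T_0,T_1,T_2)\in\mathbb R^{24}$ is the complete set of unknowns.

The CFFs $\cH$ and $\cE$ are defined by $\frac12(T_0+T_0^\circ)=\cH\,\mathsf h+\cE\,\mathsf e$. Here $\mathsf h$ and $\mathsf e$ are the usual Dirac and Pauli bilinears, that is, the coefficients of $F_1$ and $F_2$ in $2MJ\cdot q'/(p+p')\cdot q'$:
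\begin{equation}
\mathsf h=\frac{1+i\sigma_y\sqrt\tau\tanh\eta}{\sqrt{1+\tau}},\qquad
\mathsf e=\frac{-\tau+i\sigma_y\sqrt\tau\tanh\eta}{\sqrt{1+\tau}} .
\end{equation}
It follows that
\begin{equation}
\label{defH}
\cH=\ip W{T_0},\qquad W=\frac{1+i\sigma_y\sqrt\tau\coth\eta}{\sqrt{1+\tau}} .
\end{equation}
This is the helicity-conserving CFF in the frame of \cite{BMP12}. At leading power it coincides with the $\cH$ of \cite{BMK02,Mou09}.

\subsection{An exact form of the amplitude and its consequences}

For a beam of charge $e_\ell=\pm1$ the amplitude is $e^3\,(2M\mathcal B_\pm/t-e_\ell\,\bar u'\slashed C_\pm u/Q^2)$, where
\begin{equation}
\label{bhdef}
\mathcal B_\pm=\bar u'\left[\frac{\slashed\varepsilon^*_\pm(\slashed k'+\slashed q')\slashed J}{2k'\cdot q'}
-\frac{\slashed J(\slashed k-\slashed q')\slashed\varepsilon^*_\pm}{2k\cdot q'}\right]u .
\end{equation}
For positive beam helicity the Weyl spinors are $u=\mathcal N(1,z)^T$ and $u'^\dagger=\mathcal N(z,1)$, with $\mathcal N^2=Q/(1-zw)$. Successive slashed vectors are represented alternately by
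$\left(\begin{smallmatrix}a^-&-a^L\\-a^R&a^+\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}a^+&a^L\\a^R&a^-\end{smallmatrix}\right)$. In particular
\begin{equation}
\bar u'\slashed au=-\mathcal N^2\left[a^R-z(a^++a^-)+z^2a^L\right].
\end{equation}
We also have $2k'\cdot q'=\mathcal N^2Q(1-r^2)$ and $k\cdot q'=zw\,k'\cdot q'$. The products $\varepsilon^*_\pm\cdot k=\varepsilon^*_\pm\cdot k'$ equal $-\mathcal N^2w/\sqrt2$ and $-\mathcal N^2z/\sqrt2$ respectively.

The Dirac equation splits \refeq{bhdef} into an eikonal term and a term containing $\slashed q'$. With $j=J_R-z(r+1/r)J_0+z^2J_L$, these two terms are
\begin{align}
\mathcal B_+&=-\frac{\sqrt2\,j}{(1-r^2)z}-\sqrt2\left(\frac{J_0}r-zJ_L\right),\\
\mathcal B_-&=-\frac{\sqrt2\,j}{(1-r^2)w}-\frac{\sqrt2}{w}\left(\frac{zJ_0}r-J_R\right).
\end{align}
For a quadratic matrix polynomial $X$ let $\widehat X(z)=z^2X(1/z)^\circ$, and put
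\begin{equation}
V(z)=T_0+zT_1+z^2T_2,\qquad U(z)=J_R-2rzJ_0+r^2z^2J_L .
\end{equation}
Then $\widehat U(z)=r^2J_R-2rzJ_0+z^2J_L$. Collecting terms, the amplitude is $\sqrt2\,e_\ell e^3\mathcal M_\pm/Q$, with
\begin{equation}
\label{amplitude}
\mathcal M_+=\frac{V(z)}{1-zw}+g\,\frac{U(z)}z,\qquad
\mathcal M_-=\frac{\widehat V(z)}{1-zw}+g\,\frac{\widehat U(z)}w,\qquad
g=\frac{e_\ell}{\sqrt\tau\,r(1-r^2)} .
\end{equation}

For target polarisation $\vec s$, the squared amplitude summed over final spins is
\begin{equation}
\frac{e^6}{Q^2}\,\Tr\big[(1+\vec s\cdot\vec\sigma)\Sigma\big],\qquad
\Sigma=\mathcal M_+^\dagger\mathcal M_++\mathcal M_-^\dagger\mathcal M_- .
\end{equation}
By parity, the opposite beam helicity gives $\Sigma^\circ$ evaluated at $\bar z$. An unpolarised target therefore measures $\Tr\Sigma$, and three independent polarisation directions complete the matrix $\Sigma$. Expanding the square, with $\dagger$ also exchanging $z$ and $w$, we get
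\begin{gather}
\label{sigma}
\Sigma=\Sigma_{\rm BH}+gI+\frac{\Phi}{(1-zw)^2},\qquad
I=\frac1{1-zw}\left(\frac Fw+\frac{F^\dagger}z\right),\\
F=U^\dagger V+\widehat V^\dagger\widehat U,\qquad
\Phi=V^\dagger V+\widehat V^\dagger\widehat V .
\end{gather}

Two quadratic polynomials will carry the information we need:
\begin{equation}
\label{KL}
K(z)=F\big|_{w=0}=J_R^\dagger V+T_2^\#\widehat U,\qquad
\Lambda(z)=\Phi\big|_{w=0}=T_0^\dagger V+T_2^\#\widehat V .
\end{equation}
The coefficient of $w^2$ in $F^\dagger$ is $T_2^\dagger U+J_L^\dagger\widehat V=\widehat K$. In the same way, the coefficient of $w^2$ in $\Phi$ is $\widehat\Lambda$.

At fixed beam energy, \refeq{circle} makes $w$ a M\"obius function of $z$. So $\Sigma$ is a rational function of $z$, and its continuation away from the circle is unique. In fact $(k\cdot q')(k'\cdot q')\Sigma$ is a trigonometric polynomial of degree at most four in $\phi$, and nine angles determine it. On the continued curve, $w=0$ at $z=z_-$ and $w=\infty$ at $z=1/z_+$, where
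\begin{equation}
z_\pm=\frac{\cosh\vartheta\pm Y}{\sinh\vartheta}.
\end{equation}
These points are poles of the two lepton propagators. From \refeq{sigma} we read
\begin{align}
\lim_{w\to0}w\,(\Sigma-\Sigma_{\rm BH})&=gK(z_-),&
\lim_{w\to\infty}w^{-1}(\Sigma-\Sigma_{\rm BH})&=-gK(z_+)^\circ,\label{poles}\\
\lim_{w\to0}(\Sigma-\Sigma_{\rm BH}-gI)&=\Lambda(z_-),&
\lim_{w\to\infty}(\Sigma-\Sigma_{\rm BH}-gI)&=\Lambda(z_+)^\circ .\label{finite}
\end{align}
As in a Chew-Low extrapolation \cite{CL59}, the residues isolate one term of the cross section. They are exactly linear in $T$, although only one lepton charge is used.

\subsection{Main assumptions}

We work at lowest order in QED with massless leptons. We assume parity, gauge invariance and known elastic form factors with $G_M\ne0$. Beam energies satisfy $Y>1$ and $Y\neq\cosh\vartheta$; the excluded value is the one at which the photon can be collinear with the beam. Nothing is assumed about the size of any Compton amplitude or about its dependence on $x_B$, $t$ and $Q^2$.

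\section{Extraction strategies}

\subsection{Local fits on an unpolarised target}

\subsubsection{The measurable combinations}
\label{sec:twelve}

Write $U=\sum_ju_jz^j$ and $G_{ij}=\ip{u_j}{T_i}$. The coefficient of $z^iw^j$ in $\frac12\Tr F$ is $G_{ij}+\bar G_{2-j,2-i}$. Grouping the nine terms gives
\begin{equation}
\label{trI}
\tfrac12\Tr I=\frac{2}{1-zw}\,\re\!\left[f_0(1+zw)+f_1\Big(\frac1w+zw^2\Big)+f_2\Big(\frac zw+w^2\Big)+f_3\frac{z^2}w+f_4z\right],
\end{equation}
where
\begin{gather}
f_1=G_{00}+\bar G_{22},\qquad f_2=G_{10}+\bar G_{21},\nonumber\\
f_0=\re(G_{01}+G_{12}),\qquad f_3=2\re G_{20},\qquad f_4=2\re(G_{11}+G_{02}).\label{fdef}
\end{gather}
These are seven real numbers. With $P=T_0+T_2$ and $N=T_0-T_2$, the parallelogram identity gives
\begin{equation}
\label{trPhi}
\Tr\Phi=\big\|(1+z^2)P+2zT_1\big\|^2+|1-z^2|^2\,\|N\|^2 .
\end{equation}
This depends on five real numbers: $\nu=\|N\|^2$ and the $2\times2$ Gram matrix $\Gamma$ of $(P,T_1)$. Every unpolarised-target cross section is thus an affine function of the twelve numbers $(f,\Gamma,\nu)$.

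Conversely, three electron energies determine all twelve. Suppose that a change of these numbers leaves $\Tr\Sigma$ unchanged on three circles, and let the same letters denote the changes. The residue at $w=0$ shows that $f_1+f_2z+f_3z^2$ vanishes at three distinct points $z_-$. Hence $f_1=f_2=f_3=0$. What remains of $(1-zw)^2\,\Tr\Sigma$ is
\begin{equation}
2g(1-zw)\big[2f_0(1+zw)+f_4(z+w)\big]+\Tr\Phi .
\end{equation}
This polynomial is quadratic in $w$ and has three distinct roots for generic $z$, so it vanishes identically. Under $X(z,w)\mapsto z^2w^2X(1/z,1/w)$ its first term is odd and its second is even. They therefore vanish separately, and comparing monomials shows that all twelve changes are zero.

\subsubsection{Reduction to a convex problem}
\label{sec:convex}

Let $\mathcal V$ be the complex span of $1$, $i\sigma_y$ and $\sigma_x$, and let $A_j$ be the orthogonal projection of $T_j$ on $\mathcal V$. The matrices $u_j$ and $W$ lie in $\mathcal V$, so $f$ and $\cH$ are real-linear functions of $A=(A_0,A_1,A_2)$. Every amplitude satisfies
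\begin{equation}
\label{relax}
\Gamma-\mathrm{Gram}(A_0+A_2,\,A_1)\succeq0,\qquad \nu\geq\|A_0-A_2\|^2 ,
\end{equation}
where $\succeq0$ means positive semidefinite. Now regard $(A,\Gamma,\nu)$ as independent variables. \refeq{relax} defines a convex set $\mathcal C$, because $v^\dagger\,\mathrm{Gram}\,v$ is a convex function of $A$ for each $v\in\mathbb C^2$.

We claim that every point of $\mathcal C$ has the same $(f,\Gamma,\nu,A_0)$ as some amplitude $T$. The difficulty is that the $\sigma_z$ components of $P$ and $T_1$ can only supply a Gram matrix of rank at most one.

Choose a real matrix $d\neq0$ in $\mathcal V$ with $\ip{u_0}d=0$, and replace $A_1$ by $A_1+i\lambda d$ with $\lambda\geq0$. By \refeq{fdef}, $A_1$ enters $f$ only through $\ip{u_0}{A_1}$, $\re\ip{u_1}{A_1}$ and $\re\ip{u_2}{A_1}$. The $u_j$ are real, so $f$ does not change. The matrix in \refeq{relax} is positive semidefinite at $\lambda=0$, and is not for large $\lambda$. At the largest admissible $\lambda$ it is positive semidefinite and singular. It is then the Gram matrix of a pair $(\alpha_P\sigma_z,\alpha_1\sigma_z)$. Take
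\begin{equation}
P=A_0+A_2+\alpha_P\sigma_z,\qquad T_1=A_1+i\lambda d+\alpha_1\sigma_z,\qquad N=A_0-A_2+\alpha_N\sigma_z ,
\end{equation}
with $|\alpha_N|^2=\nu-\|A_0-A_2\|^2$. This amplitude proves the claim.

Let $\chi^2$ be a positive definite quadratic form in the differences between predicted and measured cross sections. It is a convex function on $\mathcal C$. By the claim, for every $\cH$,
\begin{equation}
\label{profile}
\chi^2_{\rm prof}(\cH)\equiv\inf_{T\,:\ \ip W{T_0}=\cH}\chi^2\;=\;\inf_{(A,\Gamma,\nu)\in\mathcal C\,:\ \ip W{A_0}=\cH}\chi^2 .
\end{equation}
Partial minimisation preserves convexity, so $\chi^2_{\rm prof}$ is convex.

Suppose the data include a helicity-independent cross section at some $\phi\neq0,\pi$. By \refeq{amplitude}, a bound on it bounds $V$ at the four distinct points $z$, $\bar z$, $1/z$ and $1/\bar z$, and hence bounds $T$. The infima are then attained, and the sublevel sets are compact.

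\subsubsection{Explicit bounds}
\label{sec:bounds}

For vectors $x$, $u\ne0$ and $v$, the Cauchy-Schwarz inequality in the orthogonal complement of $u$ reads
\begin{equation}
\label{cs}
\left|\ip vx-\frac{\ip vu\ip ux}{\|u\|^2}\right|^2\leq
\left(\|v\|^2-\frac{|\ip uv|^2}{\|u\|^2}\right)\left(\|x\|^2-\frac{|\ip ux|^2}{\|u\|^2}\right).
\end{equation}
In real or complex dimension at least three, every value of $\ip vx$ allowed by \refeq{cs} occurs at fixed $\ip ux$ and $\|x\|$. Indeed, any unused norm can be put in a direction orthogonal to $u$ and $v$.

We use this twice. First, take $x=(T_0,\bar T_2)$, $u=(J_R,r^2J_L)$ and $v=(W,0)$ in $\mathbb C^8$, where the bar conjugates each entry. Then $\ip vx=\cH$, while $\ip ux=f_1$ and $\|x\|^2=(\Gamma_{11}+\nu)/2$ are measurable.

Second, let $T_1=T_2=0$. The twelve numbers then depend on the real matrix $\im T_0$ only through its norm and $\ip{J_R}{\im T_0}$. Take $x=\im T_0$, $u=J_R$ and $v=W$ in $\mathbb R^4$. \refeq{cs} gives a whole interval of values of $\im\cH$ with identical unpolarised-target observables.

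\subsection{Inversion on a polarised target}

\subsubsection{What the interference determines}
\label{sec:kernel}

Put $a=T_0J_R^{-1}$ and $c=T_2J_L^{-1}$. Since $T_2^\#=J_R^\dagger c^\#$, \refeq{KL} becomes
\begin{equation}
\label{VfromK}
V(z)=(J_R^\dagger)^{-1}K(z)-c^\#\,\widehat U(z).
\end{equation}
If $I$ vanishes identically, so does its residue $K$. Then $V=-c^\#\widehat U$, and the $z^2$ coefficient gives $c=-c^\#$. Conversely, let $V=\Omega\widehat U$ with $\Omega^\#=-\Omega$. Then $\widehat V=\Omega^\circ U$, and $F=U^\dagger(\Omega+\Omega^\#)\widehat U=0$. Thus
\begin{equation}
\label{kernel}
I\equiv0\iff K\equiv0\iff V=\Omega\widehat U\ \text{ with }\ \Omega^\#=-\Omega .
\end{equation}
The last condition says that $\Omega$ is $i\sigma_y$ times a Hermitian matrix, which leaves four real parameters. By linearity, $K$ determines the whole interference term.

Write $K=K_0+zK_1+z^2K_2$. \refeq{KL} gives $K_0=J_R^\dagger(a+r^2c^\#)J_R$ and $K_2=J_R^\dagger(c+c^\#)J_L$. The interference therefore fixes the two matrices
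\begin{equation}
\label{betagamma}
\gamma\equiv(J_R^\dagger)^{-1}K_2J_L^{-1}=c+c^\#,\qquad
\beta\equiv(J_R^\dagger)^{-1}K_0J_R^{-1}-r^2\gamma=a-r^2c .
\end{equation}

\subsubsection{Two beam energies}
\label{sec:two}

Two energies give four distinct nodes $z_\pm$, so \refeq{poles} yields $K$ by interpolation. \refeq{VfromK} with $c=\gamma/2$ is an amplitude with this $K$, and we compute $I$ from it. \refeq{finite} then yields $\Lambda=\Lambda_0+z\Lambda_1+z^2\Lambda_2$ by the same interpolation. In particular we know
\begin{align}
m_0&\equiv(J_R^\dagger)^{-1}\Lambda_0J_R^{-1}=a^\dagger a+(c^\dagger c)^\circ,\\
m_2&\equiv(J_R^\dagger)^{-1}\Lambda_2J_L^{-1}=a^\dagger c+(c^\dagger a)^\circ .
\end{align}
These equations are quadratic in the four missing parameters, but one combination of them is linear. Indeed
\begin{equation}
(1-r^4)\beta^\dagger c-r^2\beta^\dagger\beta=(a-r^2c)^\dagger(c-r^2a)=a^\dagger c+r^4c^\dagger a-r^2(a^\dagger a+c^\dagger c).
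\end{equation}
Add to this identity its image under $\#$, and use $(\beta^\dagger c)^\#=(\gamma-c)\beta^\circ$. We obtain the Sylvester equation
\begin{equation}
\label{sylvester}
\beta^\dagger c-c\,\beta^\circ=R ,
\end{equation}
whose right-hand side is measured:
\begin{equation}
\label{Rdef}
R=\frac{m_2+r^4m_2^\dagger-r^2(m_0+m_0^\circ)+r^2\big[\beta^\dagger\beta+(\beta^\dagger\beta)^\circ\big]}{1-r^4}-\gamma\beta^\circ .
\end{equation}
\refeq{sylvester} implies $(\beta^\dagger)^2c-c(\beta^\circ)^2=\beta^\dagger R+R\beta^\circ$. The Cayley-Hamilton identity for $\beta^\circ$ then gives
\begin{equation}
\label{solve}
Dc=\beta^\dagger R+R\beta^\circ-(\Tr\beta)R,\qquad
D=(\beta^\dagger)^2-(\Tr\beta)\beta^\dagger+\det\beta .
\end{equation}
If $\beta_1$ and $\beta_2$ are the eigenvalues of $\beta$, then
\begin{equation}
\label{detD}
\det D=\prod_{i,j}(\bar\beta_i-\beta_j)=4\,\im\beta_1\,\im\beta_2\,|\beta_1-\bar\beta_2|^2 .
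\end{equation}
This is a polynomial on $\mathbb R^{24}$, and it equals 16 for $\beta=i$. Its zeros therefore have measure zero. Elsewhere \refeq{solve} fixes $c$, and \refeq{VfromK} fixes $T$.

\subsubsection{One beam energy}
\label{sec:one}

We bound the dimension of the set of ambiguous amplitudes, a method familiar from phase retrieval \cite{BCE06,CEHV15}. Suppose that $T+\delta/2$ and $T-\delta/2$, with $\delta\neq0$, give the same $\Sigma$ on one circle.

\paragraph{The possible differences.} By \refeq{poles}, $\delta$ belongs to the real vector space $\mathcal K$ of amplitudes with $K(z_+)=K(z_-)=0$. By Eqs.~(\ref{VfromK}) and (\ref{betagamma}), such amplitudes have the form
\begin{equation}
\label{Kspace}
V(z)=(c+c^\#)J_L\,(z-z_+)(z-z_-)-c^\#\widehat U(z),
\end{equation}
so $\dim\mathcal K\leq8$. Since $\Phi$ is quadratic, equality of the cross sections means that
\begin{equation}
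gI(\delta)+\frac{d\Phi_\delta(T)}{(1-zw)^2}=0
\end{equation}
on the circle, where $d\Phi_\delta$ is the differential of $\Phi$ at $\delta$. Let $n(\delta)$ be the real rank of this differential, with $z$ restricted to the circle. For fixed $\delta$, the solutions $T$ form an affine space of dimension $24-n(\delta)$, or there are none.

\paragraph{The quadratic forms on one circle.} With \refeq{moebius}, put $V'(\zeta)=(1+b\zeta)^2V(z)$. On the circle, $\Phi/(1-zw)^2$ is a constant multiple of $\Phi'=V'^\dagger V'+\widehat V'^\dagger\widehat V'$. The coefficients of $V'$ satisfy
\begin{equation}
\label{primed}
P'\pm T_1'=(1\pm b)^2(P\pm T_1),\qquad N'=(1-b^2)N .
\end{equation}
Let $\omega_s$, $s=\pm1$, be unit eigenvectors of $\sigma_y$. Define vectors of $\mathbb C^2$ by $P_s=P'\omega_s$, $L_s=T_1'\omega_s$ and $N_s=N'\omega_s$. In this basis,
\begin{align}
2\Phi'_{ss}={}&\big|(1+\zeta^2)P_s+2\zeta L_s\big|^2+|1-\zeta^2|^2|N_s|^2,\\
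2\Phi'_{+-}={}&(1+\bar\zeta^2)(1-\zeta^2)\,P_+^\dagger N_-+(1-\bar\zeta^2)(1+\zeta^2)\,N_+^\dagger P_-\nonumber\\
&+2\bar\zeta(1-\zeta^2)\,L_+^\dagger N_-+2\zeta(1-\bar\zeta^2)\,N_+^\dagger L_- .
\end{align}
The four functions in $\Phi'_{+-}$ are $1-\rho^4\mp2i\rho^2\sin2\phi$ and $2(\rho e^{\mp i\phi}-\rho^3e^{\pm i\phi})$. They are linearly independent because $0<\rho<1$. In $\Phi'_{ss}$ the first harmonic gives $P_s^\dagger L_s$. The second gives $|P_s|^2-|N_s|^2$, and the constant term gives $(1+\rho^4)(|P_s|^2+|N_s|^2)+4\rho^2|L_s|^2$.

Group the six vectors into two triples $\mathcal T_s=(P_s,L_s,N_{-s})$. They form independent coordinates on the space of amplitudes. We have shown that $\Phi$ on the circle is linearly equivalent to the three mutual inner products within each triple, together with
\begin{equation}
\label{norms}
|P_s|^2+\kappa|L_s|^2\quad\text{and}\quad |N_s|^2+\kappa|L_s|^2,\qquad \kappa=\frac{2\rho^2}{1+\rho^4},\qquad s=\pm1 .
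\end{equation}

\paragraph{Ranks.} Consider a triple $(v_1,v_2,v_3)$ of $\delta$, in any order. If $v_1\neq0$, variations of $v_2$ and $v_3$ change $v_1^\dagger v_2$ and $v_1^\dagger v_3$ freely. The triple then contributes at least 4 to $n(\delta)$. If $v_1$ and $v_2$ are independent, variations of $v_3$ change $v_1^\dagger v_3$ and $v_2^\dagger v_3$ freely, and the contribution is 6. Every nonzero $\delta\in\mathcal K$ falls in one of three cases.

\begin{enumerate}
\item Both triples are nonzero and one of them spans $\mathbb C^2$. Then $n(\delta)\geq10$, and $\delta$ ranges over a set of dimension at most 8.

\item Both triples are nonzero and neither spans $\mathbb C^2$. Then $n(\delta)\geq8$. Failure to span is an algebraic condition, and it does not hold on all of $\mathcal K$. To see this, take $V=i\widehat U$, which lies in $\mathcal K$ by \refeq{kernel}. By \refeq{primed}, the span of $\mathcal T_s$ contains $J_0\omega_s$ and $(r^2J_R+J_L)\omega_s$. The first is a nonzero multiple of $\omega_s$. The second has a component of modulus $(1-r^2)|\mu|$ along $\omega_{-s}$. So this case has dimension at most 7.

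\item One triple $\mathcal T_s$ vanishes. The squared norms of its vectors have zero differential, so \refeq{norms} supplies the differentials of all three squared norms of the other triple. Using $|v_1|^2$, $v_1^\dagger v_2$ and $v_1^\dagger v_3$ we get $n(\delta)\geq5$.

By \refeq{primed}, $\mathcal T_s=0$ implies $T_0=-sT_2\sigma_y$ for the components of $\delta$. If moreover $c+c^\#=0$, then \refeq{Kspace} gives $V=c\widehat U$. Since $J_L\sigma_y=\sigma_yJ_R$, this leads to $r^2c=-s\,c\,\sigma_y$, and hence to $c=0$ because $r<1$. The linear map $\delta\mapsto c+c^\#$ is thus injective on the subspace $\mathcal T_s=0$ of $\mathcal K$. This case has dimension at most 4.
\end{enumerate}

All these sets are semialgebraic. The dimension of a semialgebraic set is at most that of its projection plus the largest dimension of a fibre, and polynomial maps do not increase dimension \cite{BCR98}. The ambiguous pairs $(T,\delta)$ therefore form a set of dimension at most
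\begin{equation}
\max(8+14,\ 7+16,\ 4+19)=23 .
\end{equation}
The same bound holds for the set of ambiguous amplitudes $T+\delta/2$.

\section{Results}

\subsection{Extraction of $\im\cH$ and $\re\cH$}

We collect what has been proved. All statements hold at fixed $(x_B,t,Q^2)$ for arbitrary Compton amplitudes.

\begin{result}[Sections \ref{sec:twelve} and \ref{sec:convex}]
Cross sections on an unpolarised target, for any beam energy, charge and helicity, depend only on the twelve real numbers $(f,\Gamma,\nu)$. A polarised electron beam at three energies determines them. For any set of such cross sections, the profile $\chi^2$ of the 24-parameter fit is a convex function of $(\re\cH,\im\cH)$, given exactly by the convex problem (\ref{profile}). Its sublevel sets are compact if the data include a helicity-independent cross section at some $\phi\neq0,\pi$.
\end{result}

Beam spin asymmetries can be included as intervals without losing convexity, since a bound on a ratio of cross sections is a linear inequality.

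\begin{result}[Section \ref{sec:bounds}]
Let $S=(\Gamma_{11}+\nu)/2$, and define the kinematic constants
\begin{equation}
Z=(1+r^4)\big[(G_E^2+\mu^2)\sinh^2\eta+2\mu^2\big],\qquad
X=\frac{G_E\sinh^2\eta+\tau G_M\cosh^2\eta}{\sqrt{1+\tau}\,\sinh\eta}.
\end{equation}
Then $\cH$ lies in the disc
\begin{equation}
\label{disc}
\left|\cH-\frac{Xf_1}Z\right|^2\leq\left(\frac{1+\tau\coth^2\eta}{1+\tau}-\frac{X^2}Z\right)\left(S-\frac{|f_1|^2}Z\right).
\end{equation}
Every point of the disc is reached by an amplitude with the same $f_1$ and $S$.
\end{result}

\begin{result}[Section \ref{sec:kernel}]
Taken over all beam energies and all beam and target polarisations, the interference term determines exactly 20 of the 24 real parameters. It is unchanged by $V\to V+\Omega\widehat U$ with $\Omega^\#=-\Omega$, and by no other shift.
\end{result}

\begin{result}[Sections \ref{sec:two} and \ref{sec:one}]
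Consider the $\phi$-dependent cross sections of a polarised electron beam on a target polarised in three independent directions.

(a) At one beam energy they determine all twelve complex amplitudes uniquely, except on a semialgebraic subset of $\mathbb R^{24}$ of dimension at most 23.

(b) At two beam energies they determine all the amplitudes explicitly whenever the measured number (\ref{detD}) is nonzero. In particular, with $\beta$, $R$ and $D$ given by Eqs.~(\ref{betagamma}), (\ref{Rdef}) and (\ref{solve}),
\begin{equation}
\label{final}
\cH=\ip W{\beta J_R}-\frac t{Q^2}\,\Big\langle W,\;D^{-1}\big[\beta^\dagger R+R\beta^\circ-(\Tr\beta)R\big]J_R\Big\rangle .
\end{equation}
\end{result}

The first term of \refeq{final} is linear in the BH-subtracted data and needs no condition on $D$. The second equals $r^2\ip W{T_2J_L^{-1}J_R}$. It is thus the product of $t/Q^2$ and a double helicity-flip amplitude.

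\subsection{Discussion}

The leading-power limit provides a check of \refeq{amplitude}. The axial bilinear is $\sigma_x\tanh\eta-\sigma_z/(\sqrt{1+\tau}\cosh\eta)$, and the pseudoscalar one is proportional to $\sigma_z$. For $T_1=T_2=0$ we find
\begin{equation}
f_1=\sqrt{1+\tau}\,\sinh\eta\,\big[F_1\cH+\xi(F_1+F_2)\tilde{\cH}+\tau F_2\cE\big].
\end{equation}
As $Q\to\infty$ we have $z\to\sqrt{1-y}\,e^{i\phi}$. \refeq{trI} then multiplies $\re f_1$ by $(2-2y+y^2)\cos\phi$ and $\im f_1$ by $-y(2-y)\sin\phi$, up to a common factor. These are the leading harmonics of \cite{BMK02}.

Results 1 and 2 replace the model estimate of the systematic error in \cite{Mou09} by a region fixed by the data alone. The two can be very different. Take the Hall A point $x_B=0.36$, $Q^2=2.3$~GeV$^2$, $t=-0.28$~GeV$^2$, where $\tau=0.0795$ and $\sinh^2\eta=0.877$. Take $G_M/G_E=2.79$; the overall scale of the form factors cancels, so we set $G_E=1$. Then
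\begin{gather*}
\|J_R\|^2=2.66,\qquad \|W\|^2=1.08,\qquad \|\mathsf h\|^2=0.96,\\
\ip W{J_R}=1.33,\qquad \ip{J_R}{\mathsf h}=1.10 .
\end{gather*}
Suppose that $H$-dominance holds exactly, with $T=(\cH\mathsf h,0,0)$. The second construction of Section \ref{sec:bounds} gives amplitudes with the same unpolarised-target observables and with any $\im\cH'$ in the range
\begin{equation}
\im\cH'/\im\cH\simeq0.55\pm0.46 .
\end{equation}
For this bin, \cite{Mou09} quotes $\im\cH=5.94$ with an error of 0.55 from the subdominant CFFs. Its definition of $\cH$ differs from ours by power corrections. That error may be realistic if the other CFFs are close to their model values. The example shows that unpolarised-target data in one bin cannot establish this, even if they agree perfectly with $H$-dominance.

Result 1 also gives an exact counterpart to the numerical studies of degeneracy in \cite{Ada24,RLK26}. In a single bin, a 24-parameter fit has a Jacobian of rank at most twelve. The further constraints in \cite{Geo22} come from combining several $Q^2$ bins with common CFFs. Convex relaxation and rank reduction are standard tools \cite{Pat98,CSV13}. What is specific here is that the relaxation is exact, thanks to the unobserved $\sigma_z$ components and the free direction in $\im T_1$.

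It is known that the third harmonic of the interference offers only four combinations \cite{BMMP14}, whereas $T_2$ has eight real parameters. Result 3 shows that no power correction in any harmonic makes up the deficit. The squared Compton term is therefore indispensable, even with positrons. Result 4 shows that it is generically sufficient. This establishes the completeness expected in \cite{BMK02,BMMP14}, and does so with one lepton charge. It also extends the twist-2 analysis of \cite{SGJ21} from 8 to 24 unknowns and excludes discrete ambiguities, which are the main difficulty in complete experiments for meson photoproduction \cite{CT97}.

Our results have limits. Result 4 concerns exact cross sections, and part (a) does not describe the exceptional set. The nodes $z_\pm$ move away from the physical region as $Q$ grows, so \refeq{final} will amplify experimental errors. We have not quantified this effect, nor that of radiative corrections and form factor uncertainties. Convexity is proved only for a single bin on an unpolarised target.

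\section*{Conclusions}

The local extraction of $\cH$ requires neither $H$-dominance nor a twist expansion. On an unpolarised target the data confine $\cH$ to a convex region, which can be computed exactly and is contained in the disc (\ref{disc}). On a polarised target, electron data at one energy generically fix $\cH$ together with the eleven other amplitudes. With two energies, $\re\cH$ and $\im\cH$ are given by \refeq{final}.

The convex fit applies directly to existing Jefferson Lab cross sections. Carrying it out, and propagating realistic errors through the polarised inversion, are the next steps.

\begin{thebibliography}{99}
\bibitem{Ji96} X.~Ji, \emph{Gauge-invariant decomposition of nucleon spin}, Phys.~Rev.~Lett.~78 (1997) 610.
\bibitem{DGPR97} M.~Diehl, T.~Gousset, B.~Pire and J.P.~Ralston, \emph{Testing the handbag contribution to exclusive virtual Compton scattering}, Phys.~Lett.~B411 (1997) 193.
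\bibitem{BMK02} A.V.~Belitsky, D.~M\"uller and A.~Kirchner, \emph{Theory of deeply virtual Compton scattering on the nucleon}, Nucl.~Phys.~B629 (2002) 323.
\bibitem{Mou09} H.~Moutarde, \emph{Extraction of the Compton Form Factor $\cH$ from DVCS measurements at Jefferson Lab}, arXiv:0904.1648.
\bibitem{Gui08} M.~Guidal, \emph{A fitter code for Deep Virtual Compton Scattering and Generalized Parton Distributions}, Eur.~Phys.~J.~A37 (2008) 319.
\bibitem{KMM13} K.~Kumeri\v{c}ki, D.~M\"uller and M.~Murray, \emph{HERMES impact for the access of Compton form factors}, arXiv:1301.1230.
\bibitem{SGJ21} K.~Shiells, Y.~Guo and X.~Ji, \emph{On extraction of twist-two Compton form factors from DVCS observables through harmonic analysis}, arXiv:2112.15144.
\bibitem{Ada24} D.Q.~Adams \textit{et al.}, \emph{Likelihood and correlation analysis of Compton form factors for deeply virtual exclusive scattering on the nucleon}, arXiv:2410.23469.
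\bibitem{RLK26} M.~Ranjan, B.B.~Le and D.~Keller, \emph{Which DVCS observables constrain Compton form factors?}, arXiv:2612.15634.
\bibitem{BMJ12} A.V.~Belitsky, D.~M\"uller and Y.~Ji, \emph{Compton scattering: from deeply virtual to quasi-real}, arXiv:1212.6674.
\bibitem{BMMP14} V.M.~Braun, A.N.~Manashov, D.~M\"uller and B.M.~Pirnay, \emph{Deeply Virtual Compton Scattering to the twist-four accuracy: impact of finite-$t$ and target mass corrections}, Phys.~Rev.~D89 (2014) 074022, arXiv:1401.7621.
\bibitem{Def17} M.~Defurne \textit{et al.}, \emph{A glimpse of gluons through deeply virtual Compton scattering on the proton}, Nature Commun.~8 (2017) 1408.
\bibitem{Geo22} F.~Georges \textit{et al.}, \emph{Deeply virtual Compton scattering cross section at high Bjorken $x_B$}, arXiv:2201.03714.
\bibitem{MSW26} C.~Mezrag, P.~Sznajder and J.~Wagner, \emph{Extraction of DVCS amplitudes off the nucleon}, arXiv:2608.20244.
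\bibitem{BMP12} V.M.~Braun, A.N.~Manashov and B.~Pirnay, \emph{Finite-$t$ and target mass corrections to deeply virtual Compton scattering}, Phys.~Rev.~Lett.~109 (2012) 242001.
\bibitem{CL59} G.F.~Chew and F.E.~Low, \emph{Unstable particles as targets in scattering experiments}, Phys.~Rev.~113 (1959) 1640.
\bibitem{BCE06} R.~Balan, P.~Casazza and D.~Edidin, \emph{On signal reconstruction without phase}, Appl.~Comput.~Harmon.~Anal.~20 (2006) 345.
\bibitem{CEHV15} A.~Conca, D.~Edidin, M.~Hering and C.~Vinzant, \emph{An algebraic characterization of injectivity in phase retrieval}, arXiv:1312.0158.
\bibitem{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998, Sections 2.8 and 9.3.
\bibitem{Pat98} G.~Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math.~Oper.~Res.~23 (1998) 339.
\bibitem{CSV13} E.J.~Cand\`es, T.~Strohmer and V.~Voroninski, \emph{PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming}, Comm.~Pure Appl.~Math.~66 (2013) 1241.
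\bibitem{CT97} W.-T.~Chiang and F.~Tabakin, \emph{Completeness rules for spin observables in pseudoscalar meson photoproduction}, arXiv:nucl-th/9611053.
\end{thebibliography}

\end{document}
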